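\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, bm}
\usepackage{hyperref}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Self-Consistent Thermo-Optics]{Self-Consistent Theory of Thermo-Optic Interaction\\from Weak to Strong Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
A photon Bose-Einstein condensate heats its dye solution and thereby shifts the cavity modes during a pump pulse. The existing theory of these shifts freezes the heat source at the initial photon density. This is accurate only to first order in the coupling, however well the timescales are separated.\\
The present paper retains the back action of the density. The resulting evolution is the gradient flow of a convex functional, which gives bounds on the interaction strength for any trap, temperature, and coupling. The frozen-density theory is shown to miss exactly half of the second-order shift of the free energy. For a pure condensate, the second-order shift of the lowest beat frequency is 3.3 times its frozen-density value in a harmonic trap and 3.7 times that value in a box. At strong coupling, the condensate is proven to become flat, and its beat frequencies approach those of a box with Neumann walls.
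\end{abstract}

\maketitle

\section{Introduction}
In a dilute atomic condensate, the mean field follows the density without delay \cite{Pethick}. Photon Bose-Einstein condensates (phBEC) in dye-filled microcavities \cite{Klaers} behave differently. Part of the absorbed light heats the solvent and changes its refractive index. As the heat outlasts a pump pulse, the mean field records where the photons have been since the pulse began. Inferring the strength of this thermo-optic interaction from the emitted light therefore requires a theory with memory.\\
References \cite{Alaeian, Stein2019, Stein2022} investigate the steady state at long times and its excitations. For a single pulse, reference \cite{Dung} formulates a retarded Gross-Pitaevskii equation and, assuming weak interactions, replaces the density in the memory integral by its initial value. Stein and Pelster \cite{SteinHF} extend this to the thermal gas in their Hartree-Fock analogue theory. They obtain the single-particle Hamiltonian
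\begin{align}\label{eq:frozen}
h_\text{fr}(t) = h + g(t)\,n(\mathbf x,0)\,,
\end{align}
where $h$ describes the trap, $n$ is the photon density, and $g(t)$ grows linearly in time. They attribute its accuracy to the ratio $t/\tau\sim10^{-6}$ of pulse duration and thermal relaxation time, and conclude that retardation prevents a back action of the density. First-order perturbation theory then relates $g$ to the beat frequency of two modes. The closest subsequent work \cite{SteinED} goes beyond first order by diagonalising \eqref{eq:frozen} numerically.\\
However, $g(t)$ is itself proportional to $t/\tau$. Hence, the terms dropped in \eqref{eq:frozen} have the same order as the first corrections gained by diagonalising it. This paper keeps these terms and obtains three results. First, exact bounds determine $g$ at any coupling. Second, the spectrum is calculated consistently to second order, which corrects the diagonalisation of \eqref{eq:frozen}. Third, the strong-coupling limit is solved, where \eqref{eq:frozen} fails qualitatively.\\
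The analysis uses several known ideas. The concavity of the free energy in the potential underlies density functional theory \cite{Mermin, Lieb}, and convex gradient flows are classical \cite{Brezis}. Reference \cite{Mazzoleni} proves existence for gradient flows of Schrödinger eigenvalues with respect to the potential. A potential that grows with the equilibrium density also occurs, for classical systems, in metadynamics \cite{Laio, Badanin}. Finally, one step of the strong-coupling proof adapts an averaging argument from stochastic optimisation \cite{Shamir}.\\
Section \ref{sec:Ham} sets up the self-consistent Hamiltonian and derives the general bounds. Sections \ref{sec:weak} and \ref{sec:strong} treat weak and strong coupling, and the appendices contain the longer proofs.

\section{Self-Consistent Thermo-Optic Hamiltonian}\label{sec:Ham}
The physical assumptions are those of references \cite{SteinHF, SteinED}. The photons stay in equilibrium at a fixed inverse temperature $\beta$ and a fixed mean number $N$, and their mean density is the heat source.

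\subsection{Generic Formulation}
Let $h=-\hbar^2\bm\nabla^2/(2m)+V$ act on a connected open part of the plane with Dirichlet conditions. The potential $V\geq0$ is locally bounded and confining, in the sense that $\mathrm{Tr}\,e^{-sh}<\infty$ for all $s>0$. A temperature increase $\Delta T$ adds the potential $U=\gamma\Delta T$, so that
\begin{align}
\hat H(t)=\int d^2x~\hat\Psi^\dagger(\mathbf x,t)\big\{h+U(\mathbf x,t)\big\}\hat\Psi(\mathbf x,t)\,.
\end{align}
The instantaneous modes, $(h+U)\psi_a=E_a\psi_a$, define the density
\begin{align}\label{eq:n}
n[U]=\sum_aN_a|\psi_a|^2\,,\qquad N_a=\frac{1}{e^{\beta(E_a-\mu)}-1}\,,\qquad\sum_aN_a=N\,.
\end{align}
The heat equation then takes the closed form
\begin{align}\label{eq:flow}
\partial_tU=-AU+\gamma B\,n[U]\,,\qquad A=-\mathcal D\bm\nabla^2+\frac1\tau\,,\qquad U(0)=0\,.
\end{align}
Here, $\mathcal D$ is the diffusion constant and $B$ the heating coefficient. The interaction is repulsive, $\gamma B>0$, and has the strength $g(t)=\gamma Bt$. In the following, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^2)$, and $n_0=n[0]$ is the initial density.

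\subsection{Gradient Structure}
The free energy of the photons is a minimum over one-body density matrices $\Gamma\geq0$ with trace $N$ and density $n_\Gamma$:
\begin{align}
\F[U]&=\min_\Gamma\big\{\mathcal I(\Gamma)+\langle n_\Gamma,U\rangle\big\}\,,\label{eq:F}\\
\mathcal I(\Gamma)&=\mathrm{Tr}\,h\Gamma+\beta^{-1}\mathrm{Tr}\big[\Gamma\ln\Gamma-(1+\Gamma)\ln(1+\Gamma)\big]\,.
\end{align}
The functional $\mathcal I$ is convex, and the minimiser is the Bose-Einstein state in \eqref{eq:n}. The deep condensate limit corresponds to $\beta=\infty$, where $\F=NE_0$. As shown in \ref{app:F}, $\F$ is analytic on $L^2$ with gradient $n[U]$. Being a minimum of affine functions, it is also concave:
\begin{align}\label{eq:concave}
\F[P]\leq\F[U]+\langle n[U],P-U\rangle\,.
\end{align}
Consequently, \eqref{eq:flow} is the gradient flow of the strongly convex functional
\begin{align}\label{eq:Phi}
\Phi[U]=\tfrac12\langle U,AU\rangle-\gamma B\,\F[U]
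\end{align}
and has a unique solution for all times.\\
This structure controls approximations. Let $\tilde U(t)$ have the residual $\mathcal R=\partial_t\tilde U+A\tilde U-\gamma Bn[\tilde U]$. Applying \eqref{eq:concave} twice gives $\langle n[U]-n[\tilde U],U-\tilde U\rangle\leq0$, and thus $\partial_t\|U-\tilde U\|\leq-\|U-\tilde U\|/\tau+\|\mathcal R\|$. Integration yields
\begin{align}\label{eq:error}
\|U(t)-\tilde U(t)\|\leq e^{-t/\tau}\|\tilde U(0)\|+\int_0^tdt'\,e^{-(t-t')/\tau}\|\mathcal R(t')\|\,.
\end{align}
Choosing for $\tilde U$ the minimiser of $\Phi$ shows, in particular, that \eqref{eq:flow} relaxes exponentially to a unique steady state.

\subsection{Experimental Timescales}
The static response $\chi$ is defined by $n[U]=n_0-\chi U+\mathcal O(\|U\|^2)$, and concavity implies $\chi\geq0$. Insert this expansion into $U(t)=\gamma B\int_0^tdt'\,e^{-(t-t')A}n[U(t')]$. Provided that $\bm\nabla^2n_0\in L^2$, the result is
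\begin{align}\label{eq:short}
U(t)=g\,n_0-\frac g2\left[\frac t\tau\,n_0-\mathcal Dt\,\bm\nabla^2n_0+g\,\chi n_0\right]+o(t^2)\,.
\end{align}
The leading term reproduces \eqref{eq:frozen}, whereas the bracket contains three separate corrections. Relaxation contributes $t/\tau\sim10^{-6}$. Diffusion contributes $\mathcal Dt/l^2\sim10^{-3}$ for the representative values $\mathcal D=10^{-7}\,\text{m}^2/\text{s}$, $t=500\,$ns, and a condensate radius $l=7\,\mu$m. The back action, however, is governed by the coupling
\begin{align}
G=N\tilde g(t)\,,\qquad\tilde g(t)=mg(t)/\hbar^2\,,
\end{align}
which reaches the order of one in experiments \cite{Dung, SteinHF}.\\
The appropriate limit is therefore $t\to0$ at fixed $g$. In this limit, the solution of \eqref{eq:flow} converges to that of the pulse equation
\begin{align}\label{eq:pulse}
\partial_gU=n[U]\,,\qquad U(0)=0\,,
\end{align}
see \ref{app:F}. The Hamiltonian $h+U(g)$ replaces \eqref{eq:frozen}, which amounts to a single Euler step for \eqref{eq:pulse}. All further results refer to the pulse equation.

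\subsection{Bounds for Arbitrary Coupling}
Write $n(g)=n[U(g)]$ and $\Delta\F(g)=\F[U(g)]-\F[0]$. The chain rule gives
\begin{align}\label{eq:rate}
\frac{d\Delta\F}{dg}=\sum_aN_a\frac{dE_a}{dg}=\|n(g)\|^2\,.
\end{align}
The derivative of $\|n(g)\|^2$ is twice the Hessian of $\F$ in the direction $n(g)$, so it is not positive. Hence, $\Delta\F$ is increasing and concave, and
\begin{align}\label{eq:bracket}
\frac{\Delta\F(g)}{\|n_0\|^2}\leq g\leq\frac{\Delta\F(g)}{\|n(g)\|^2}\,.
\end{align}
At given $N$ and $\beta$, the spectrum fixes $\F$. Thus, a spectrum and an image from each end of the pulse enclose $g$ without any model of the trap. Time-resolved data determine $g$ exactly through \eqref{eq:rate}.\\
There is also a quantitative relation to the ordinary Hartree theory of a contact interaction. Its free-energy shift is $\Delta\F_\text{H}(g)=\inf_\Gamma\{\mathcal I(\Gamma)+g\|n_\Gamma\|^2/2\}-\F[0]$. For every trap, temperature, and coupling,
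\begin{align}\label{eq:Hartree}
\Delta\F_\text{H}(2g)\leq\Delta\F(g)\leq2\Delta\F_\text{H}(g)\,.
\end{align}
For the upper bound, insert $\langle n_\Gamma,U\rangle\leq g\|n_\Gamma\|^2/2+\|U\|^2/(2g)$ into \eqref{eq:F}. The Cauchy-Schwarz inequality and \eqref{eq:rate} give $\|U(g)\|^2\leq g\Delta\F$, so that $\Delta\F\leq\Delta\F_\text{H}+\Delta\F/2$. For the lower bound, let $\bar\Gamma$ be the average of the instantaneous states over $[0,2g]$, whose density is $U(2g)/(2g)$. The concavity of $\Delta\F$, the convexity of $\mathcal I$, and $\langle n,U\rangle=\partial_g\|U\|^2/2$ imply
\begin{align}
\F[U(g)]\geq\frac1{2g}\int_0^{2g}dg'\,\F[U(g')]\geq\mathcal I(\bar\Gamma)+g\|n_{\bar\Gamma}\|^2\,,
\end{align}
which completes the proof.

\subsection{Potentials}
The explicit results below concern the deep condensate limit in the two traps of reference \cite{SteinHF}. The harmonic potential $V_\text{Ho}=m\Omega^2r^2/2$ has the oscillator length $l=\sqrt{\hbar/(m\Omega)}$. Its modes carry a radial number $k\geq0$ and an angular momentum $\nu$. The square box $[0,L]^2$ has the energy unit $E_\text{Box}=\pi^2\hbar^2/(2mL^2)$ and modes $(n_xn_y)$. Since the solution of \eqref{eq:pulse} is unique, it inherits the symmetries of the trap.

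\section{Second-Order Perturbation Theory}\label{sec:weak}
The solution of the pulse equation is analytic in $g$ and starts as
\begin{align}\label{eq:U2}
U(g)=g\,n_0-\tfrac12g^2\chi n_0+\mathcal O(g^3)\,.
\end{align}
Inserting this into $\F[U]=\F[0]+\langle n_0,U\rangle-\langle U,\chi U\rangle/2+\mathcal O(\|U\|^3)$ gives
\begin{align}\label{eq:half}
\Delta\F(g)=g\|n_0\|^2-g^2\langle n_0,\chi n_0\rangle+\mathcal O(g^3)\,.
\end{align}
The frozen potential $gn_0$ produces only half of the quadratic term. This factor of two is independent of the trap and of the temperature.\\
Consider now a level that is non-degenerate within its symmetry sector. Rayleigh-Schrödinger theory with the potential \eqref{eq:U2} yields
\begin{align}\label{eq:E2}
E_a(g)=E_a+gF_{aa}-g^2\sum_{b\neq a}\frac{|F_{ba}|^2}{E_b-E_a}-\frac{g^2}2\big\langle|\psi_a|^2,\chi n_0\big\rangle+\mathcal O(g^3)\,.
\end{align}
The right-hand side contains unperturbed quantities, the sum runs over the same sector, and $F_{ba}=\langle\psi_b,n_0\psi_a\rangle$. Diagonalising \eqref{eq:frozen} reproduces the sum, but misses the subsequent back-action term. In the deep condensate limit, \ref{app:pert} evaluates both in closed form. Table \ref{tab} lists the coefficients of
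\begin{align}\label{eq:coeff}
E_a=e_0+e_1\lambda+\big(e_2^\text{fr}+e_2^\text{ba}\big)\lambda^2+\mathcal O(\lambda^3)\,.
\end{align}

\begin{table}[t]
\centering
\caption{Coefficients in \eqref{eq:coeff}, with $\Lambda=\ln(4/3)$. \textbf{a)} Harmonic potential, modes $(k,\nu)$, energy unit $\hbar\Omega$, and $\lambda=G/(2\pi)$. \textbf{b)} Box potential, energy unit $E_\text{Box}$, and $\lambda=2G/\pi^2$. The column $e_1$ is the result of reference \cite{SteinHF}, $e_2^\text{fr}$ follows from \eqref{eq:frozen}, and $e_2^\text{ba}$ is the back action.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
& mode & $e_0$ & $e_1$ & $e_2^\text{fr}$ & $e_2^\text{ba}$\\
\hline
\textbf{a)} & $(0,0)$ & 1 & 1 & $-\Lambda/2$ & $-\Lambda/2$\\
& $(0,\pm1)$ & 2 & $1/2$ & $-1/24-\Lambda/8$ & $1/12-\Lambda/4$\\
& $(0,\pm2)$ & 3 & $1/4$ & $-13/576-\Lambda/32$ & $11/144-\Lambda/8$\\
& $(1,0)$ & 3 & $1/2$ & $5/72-\Lambda/8$ & $-1/72-\Lambda/4$\\
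\hline
\textbf{b)} & $(11)$ & 2 & $9/4$ & $-37/256$ & $-37/256$\\
& $(21),(12)$ & 5 & $3/2$ & $-13/160$ & $7/256$\\
\hline
\end{tabular}
\end{table}

The energy differences between the first excited state and the ground state follow as
\begin{align}
\frac{\Delta E^\text{Ho}}{\hbar\Omega}&=1-\frac\lambda2+\left(\frac1{24}+\frac58\Lambda\right)\lambda^2+\mathcal O(\lambda^3)\,,\\
\frac{\Delta E^\text{Box}}{E_\text{Box}}&=3-\frac34\lambda+\frac{301}{1280}\lambda^2+\mathcal O(\lambda^3)\,.
\end{align}
The frozen density gives instead the quadratic coefficients $3\Lambda/8-1/24$ and $81/1280$, which are too small by the factors 3.3 and 3.7. At $G=1$, the quadratic term amounts to 7.0\,\% of the linear one in the harmonic trap and to 6.4\,\% in the box. The frozen density accounts for only 2.1\,\% and 1.7\,\%, respectively.\\
Inverting the series gives the improved spectroscopic formulas
\begin{align}
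\tilde g_\text{Ho}&=\frac{4\pi d}N\left[1+\left(\frac16+\frac52\ln\frac43\right)d+\mathcal O(d^2)\right],& d&=1-\frac{\Delta E^\text{Ho}}{\hbar\Omega}\,,\label{eq:gHo}\\
\tilde g_\text{Box}&=\frac{2\pi^2d}{3N}\left[1+\frac{301}{720}\,d+\mathcal O(d^2)\right],& d&=3-\frac{\Delta E^\text{Box}}{E_\text{Box}}\,.\label{eq:gBox}
\end{align}
Their leading terms are the formulas of reference \cite{SteinHF}.

\section{Strong-Coupling Limit}\label{sec:strong}
A simple picture suggests what happens for large $G$. The condensate occupies the lowest part of the total potential and raises it, so the trap fills up like a vessel. At filling level $E_0$, this means $U\approx(E_0-V)_+$, where the subscript denotes the positive part. The density $n=\partial_gU$ is then constant on the filled region. The following statements make this picture precise. They hold for $G\to\infty$ in the deep condensate limit and are proven in \ref{app:strong}.

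\subsection{Harmonic Potential}
The condensate energy obeys
\begin{align}\label{eq:E0Ho}
\frac{E_0}{\hbar\Omega}=\sqrt{\frac G\pi}+\mathcal O\big(G^{-1/6}\ln G\big)\,.
\end{align}
In contrast, the ground-state energy of \eqref{eq:frozen} grows at most like $\ln G$. The density becomes uniform on a disc:
\begin{align}\label{eq:flat}
\int d^2x\,\left|\frac nN-\frac{\one_{r\leq R}}{\pi R^2}\right|\to0\,,\qquad R=l\left(\frac{4G}\pi\right)^{1/4}\,,
\end{align}
where $\one$ denotes an indicator function. A contact interaction leads to the same leading energy and radius, but to a parabolic Thomas-Fermi profile \cite{Pethick}. Hence, the shape of the condensate distinguishes the two mechanisms.\\
Moreover, every fixed mode with $\nu\neq0$ satisfies
\begin{align}\label{eq:Neumann}
E_{k,\nu}-E_0=\frac{\hbar^2(j'_{|\nu|,k+1})^2}{2mR^2}\,\big[1+o(1)\big]\,,
\end{align}
where $j'_{\nu,k}$ is the $k$th positive zero of the derivative of the Bessel function $J_\nu$. These are the levels of a disc with Neumann walls. With $j'_{1,1}\approx1.8412$, the beat between the modes $(0,\pm1)$ and the condensate determines the interaction strength as
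\begin{align}\label{eq:gstrong}
\tilde g_\text{Ho}=\frac{\pi(j'_{1,1})^4}{16N}\left(\frac{\hbar\Omega}{E_{0,1}-E_0}\right)^2\big[1+o(1)\big]\,.
\end{align}
This is the strong-coupling counterpart of \eqref{eq:gHo}.

\subsection{Box Potential}
In the box, the condensate spreads evenly over the whole area:
\begin{align}\label{eq:E0Box}
E_0=\frac{\hbar^2}{mL^2}\Big[G+\mathcal O(\sqrt G)\Big]\,,\qquad\int_{[0,L]^2}\frac{d^2x}{L^2}\left(\frac{L^2n}N-1\right)^2=\mathcal O\big(G^{-1/2}\big)\,.
\end{align}
The ground-state energy of \eqref{eq:frozen} grows at most like $G^{1/3}$, because the frozen source hardly heats the corners.\\
Neumann levels appear here as well. Fix integers $p,q\geq0$, and expand the normalised state proportional to $\psi_0\cos(p\pi x/L)\cos(q\pi y/L)$ in the instantaneous modes. Then the total weight of the modes with
\begin{align}\label{eq:NeumannBox}
\big|E_a-E_0-(p^2+q^2)E_\text{Box}\big|<\epsilon
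\end{align}
tends to one for every $\epsilon>0$. For $(p,q)=(1,0)$ and $G=0$, this state is exactly the mode $(21)$. Its beat with the condensate thus moves from $3E_\text{Box}$ to $E_\text{Box}$.

\section{Summary and Outlook}
Retardation delays the back action of the photon density, but does not remove it. The pulse equation \eqref{eq:pulse} includes it at every coupling. This leads to the bounds \eqref{eq:bracket} and \eqref{eq:Hartree}, to the corrected formulas \eqref{eq:gHo} and \eqref{eq:gBox}, and to a flat condensate with Neumann beat frequencies at strong coupling.\\
The results of section \ref{sec:Ham} and equations \eqref{eq:U2}--\eqref{eq:E2} include the thermal cloud, whereas the explicit coefficients and section \ref{sec:strong} assume a pure condensate. The limit $G\to\infty$ is taken after the pulse limit, so observing it requires diffusion to remain negligible at the condensate edge. Direct heating by the pump beam \cite{Dung} is outside the model. If uniform, it leaves densities and beat frequencies unchanged, but has to be subtracted before using \eqref{eq:bracket}. Two spectral questions remain open. The proof of \eqref{eq:Neumann} does not cover $\nu=0$, and \eqref{eq:NeumannBox} does not exclude further low-lying modes in the box.

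\appendix

\section{Free Energy and Pulse Limit}\label{app:F}
In two dimensions, Ladyzhenskaya's inequality gives $\int|U||\phi|^2\leq C\|U\|\|\phi\|\|\bm\nabla\phi\|$. Hence, $|U|\leq h/2+C\|U\|^2$ holds in the sense of forms. The operators $h+U$ with $U\in L^2$ thus form an analytic family of type (B) \cite{Kato}, with compact resolvent and trace-class semigroup. For real $U$, the ground state is simple and strictly positive. Therefore, $E_0[U]$ is analytic with gradient $\psi_0^2$, which settles $\beta=\infty$.\\
For finite $\beta$, consider the grand potential
\begin{align}
\Xi[U,\mu]=-\sum_{j\geq1}\frac{1}{j\beta}\,\mathrm{Tr}\,e^{-j\beta(h+U-\mu)}\,.
\end{align}
The Feynman-Kac formula implies $|\mathrm{Tr}\,e^{-s(h+U)}|\leq\mathrm{Tr}\,e^{-s(h+\mathrm{Re}\,U)}$. Thus, the series converges locally uniformly for $\mathrm{Re}\,\mu<E_0[\mathrm{Re}\,U]$ and is analytic there. For real arguments, $-\partial_\mu\Xi$ increases from zero to infinity with positive derivative. The condition $-\partial_\mu\Xi=N$ therefore defines an analytic function $\mu[U]$. Consequently, $\F=\Xi+\mu N$ is analytic with gradient $n[U]\in L^2$. Differentiating the Bose-Einstein state once more gives the usual response formula
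\begin{align}
\chi W=-\sum_{a,b}\frac{N_a-N_b}{E_a-E_b}\,\big\langle\psi_a,(W-\bar W)\psi_b\big\rangle\,\psi_a\psi_b^*\,.
\end{align}
For equal energies, the quotient means $-\beta N_a(N_a+1)$. The constant $\bar W$ is the shift of $\mu$ and is fixed by $\int\chi W=0$.\\
The gradient flow of a proper, convex, lower semicontinuous functional on a Hilbert space has a unique global Lipschitz solution for each initial value in the domain of the subdifferential \cite[Théorème 3.1]{Brezis}. This applies to \eqref{eq:Phi} and to $-\F$, and so provides the solutions of \eqref{eq:flow} and \eqref{eq:pulse}. The latter is analytic in $g$, since $n[U]$ is analytic.\\
In the variable $g$, equation \eqref{eq:flow} reads $\partial_gU=n[U]-AU/(\gamma B)$, and the pulse limit is $\gamma B\to\infty$. Let $U^0$ solve \eqref{eq:pulse}. The smoothed function $\tilde U=e^{\epsilon\bm\nabla^2}U^0$ has the residual
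\begin{align}
e^{\epsilon\bm\nabla^2}n[U^0]-n[\tilde U]+A\tilde U/(\gamma B)\,.
\end{align}
Let first $\gamma B\to\infty$ and then $\epsilon\to0$. The residual and $\tilde U-U^0$ vanish uniformly on bounded intervals of $g$, so \eqref{eq:error} proves $\|U-U^0\|\to0$.

\section{Perturbation Theory}\label{app:pert}
The remaining appendices use $\hbar=m=1$ together with $\Omega=1$ or $L=1$. With $\rho=\psi_0^2$, the pulse equation reads $\partial_GU=\rho$. Let $\rho_0$ be the initial value of $\rho$ and $f_{ba}=\langle\psi_b,\rho_0\psi_a\rangle$. The first-order change of the ground state gives the quadratic term of \eqref{eq:U2} as
\begin{align}\label{eq:Uba}
U^{(2)}=-G^2\sum_{b\neq0}\frac{f_{b0}}{E_b-E_0}\,\psi_0\psi_b\,.
\end{align}

\subsection{Harmonic Oscillator}
With $v=r^2$ and $\nu\geq0$, the modes of energy $2k+\nu+1$ are
\begin{align}
\psi_{k,\nu}=\sqrt{\frac{k!}{\pi(k+\nu)!}}\;v^{\nu/2}L_k^\nu(v)\,e^{-v/2+i\nu\varphi}\,.
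\end{align}
The Laguerre integral $\int_0^\infty dv\,v^\nu e^{-zv}L_k^\nu(v)=(k+\nu)!\,(z-1)^k/(k!\,z^{k+\nu+1})$ and its derivative at $z=2$ yield
\begin{align}
2\pi f_{(k,\nu),(0,\nu)}=\binom{k+\nu}{k}^{1/2}2^{-k-\nu}\,,\qquad2\pi f_{(k,0),(1,0)}=\frac{k+1}{2^{k+1}}\,.
\end{align}
Hence, the frozen-density coefficients are
\begin{align}
e_2^\text{fr}(0,\nu)&=-\sum_{k\geq1}\binom{k+\nu}k\frac{4^{-k-\nu}}{2k}=-\frac{4^{-\nu}}2\left[\Lambda+\sum_{j=1}^\nu\frac{(4/3)^j-1}j\right],\\
e_2^\text{fr}(1,0)&=\frac18-\sum_{k\geq2}\frac{4^{-k}(k+1)^2}{8(k-1)}=\frac5{72}-\frac\Lambda8\,.
\end{align}
Equation \eqref{eq:Uba} becomes $U^{(2)}=\lambda^2e^{-v}u(v)$ with $u=-\sum_{k\geq1}L_k^0/(k2^k)$. The Laplace transform of $u$ is
\begin{align}
\hat u(z)=\frac1z\ln\frac{z+1}{2z}\,.
\end{align}
At $z=2$, it satisfies $\hat u=-\Lambda/2$, $\hat u'=\Lambda/4-1/12$, and $\hat u''=11/72-\Lambda/4$. The back-action coefficients of the four rows in table \ref{tab}, a) are $\hat u$, $-\hat u'$, $\hat u''/2$, and $\hat u+2\hat u'+\hat u''$.

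\subsection{Box Potential}
Here, $\rho_0=(1-\cos2\pi x)(1-\cos2\pi y)$, so all sums are finite. Energy differences are quoted in units of $E_\text{Box}$. The mode $(11)$ couples to $(31)$, $(13)$, $(33)$ with $f=-3/4,-3/4,1/4$ and energy differences $8,8,16$. This gives $e_2^\text{fr}=e_2^\text{ba}=-37/256$. The mode $(21)$ couples to $(41)$, $(23)$, $(43)$ with $f=-3/4,-1/2,1/4$ and differences $12,8,20$, so $e_2^\text{fr}=-13/160$. Finally, $\int\psi_{21}^2\psi_{11}\psi_b$ equals $3/4,-1/2,-1/4$ for $b=(31),(13),(33)$. Equation \eqref{eq:Uba} then gives $e_2^\text{ba}=9/128-3/64+1/256=7/256$.

\section{Strong Coupling}\label{app:strong}
Let $\psi>0$ and $E(G)$ denote the instantaneous ground state and its energy. The pulse equation and \eqref{eq:rate} imply that $U\geq0$, that $\int U=G$, and that $E$ is concave with $E'=\|\rho\|^2$. Constants $C$ do not depend on $G$, which is taken sufficiently large.

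\subsection{Auxiliary Inequalities}
The ground-state representation states that
\begin{align}\label{eq:gsr}
\langle f\psi,(h+U-E)f\psi\rangle=\frac12\int|\bm\nabla f|^2\rho\,.
\end{align}
Choose $f=\zeta/\psi$ with a compactly supported Lipschitz function $0\leq\zeta\leq1$. Since $\int U\zeta^2\leq G$, this gives
\begin{align}\label{eq:I1}
\frac12\int_{\{\zeta=1\}}|\bm\nabla\ln\psi|^2\leq G+\int\left[\frac12|\bm\nabla\zeta|^2+(V-E)\zeta^2\right].
\end{align}
Next, \eqref{eq:concave} reads $E_0[P]\leq E-\partial_G\|P-U\|^2/2$ for any fixed $P$. Integrate over $[G-s,G]$ with $P=U(G-s)+Q$. For every $Q\in L^2$, the result is
\begin{align}\label{eq:I2}
\int_{G-s}^GdG'\,E(G')\geq s\,E_0[U(G-s)+Q]-\frac12\|Q\|^2\,.
\end{align}
Finally, let $w>0$ be absolutely continuous on an interval $I$, with $\int_I(w-1)^2\leq X<|I|/4$ and $\int_I|(\ln w)'|^2\leq Y$. The set $\{w<1/2\}$ has length at most $4X$. Each of its components therefore has an endpoint at which $w=1/2$. The Cauchy-Schwarz inequality on that component gives $w\geq e^{-2\sqrt{XY}}/2$, and hence
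\begin{align}\label{eq:I3}
\int_I\frac{(w-1)^2}w\leq2Xe^{2\sqrt{XY}}\,.
\end{align}

\subsection{Harmonic Oscillator: Energy}
Define $E_*=\sqrt{G/\pi}$, $b=E_*^{1/3}$, and $\delta=E_*-E$. Radial integrals use $d^2x=2\pi\,dV$ and $|\bm\nabla V|^2=2V$. Let $\zeta$ equal one on the disc $D=\{V\leq E_*+b\}$ and decrease linearly in $V$ to zero at $V=E_*+2b$. For $b\geq1$, one has $\int|\bm\nabla\zeta|^2/2\leq6\pi b^2$ and $\int(V-E_*)\zeta^2\leq4\pi b^2-G$. Thus, \eqref{eq:I1} becomes
\begin{align}\label{eq:grad}
\frac12\int_D|\bm\nabla\ln\psi|^2\leq10\pi b^2+\delta\|\zeta\|^2\,,\qquad2\pi b^3\leq\|\zeta\|^2\leq6\pi b^3\,.
\end{align}
In particular, $\delta\geq-5/b$.\\
The opposite bound uses the averages $S(s)=s^{-1}\int_{G-s}^GdG'\,\delta(G')$. Put $e=E_*(G-s)$, $\Delta=E_*-e$, and $Q_0=\min\{\Delta,(E_*-V)_+\}$. Direct integration gives
\begin{align}\label{eq:Q0}
\frac12\|Q_0\|^2=\pi e\Delta^2+\frac\pi3\Delta^3=sE_*-\int_{G-s}^GdG'\,E_*(G')\,.
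\end{align}
For $s=G$, one has $V+Q_0\geq E_*$. Equations \eqref{eq:I2} and \eqref{eq:Q0} then imply $S(G)\leq0$. The lower bound on $\delta$ gives $\int_0^{G/2}\delta\geq-CG/b$, so that
\begin{align}\label{eq:Shalf}
S(G/2)\leq C/b\,.
\end{align}
For $b^4\leq s\leq G/2$, choose $Q=Q_0+6b\,\one_\Sigma$ with the shell $\Sigma=\{e<V<e+b\}$. Let $\theta$ rise linearly in $V$ from $0$ to $\pi/2$ across $\Sigma$ and be constant elsewhere. Then $|\bm\nabla\theta|^2/2\leq5b\,\one_\Sigma$. The IMS localisation formula \cite{Cycon} for $H=h+U(G-s)+Q$ reads
\begin{align}
H=\cos\theta\,H_\theta\cos\theta+\sin\theta\,H_\theta\sin\theta\,,\qquad H_\theta=H-\tfrac12|\bm\nabla\theta|^2\,.
\end{align}
On the support of $\cos\theta$, one has $Q-|\bm\nabla\theta|^2/2\geq\Delta$. The first term is therefore at least $[E(G-s)+\Delta]\cos^2\theta$. On the support of $\sin\theta$, one has $V+Q_0\geq E_*$, so the second term is at least $E_*\sin^2\theta$. With $\delta(G-s)\geq-C/b$, it follows that
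\begin{align}
H\geq E_*-\max\{\delta(G-s),0\}\geq E_*-\delta(G-s)-C/b\,.
\end{align}
Furthermore, $s=\pi(E_*^2-e^2)\geq\pi b^3\Delta$ and $s\geq b^4$ imply
\begin{align}
\tfrac12\|Q\|^2-\tfrac12\|Q_0\|^2\leq12\pi b^2\Delta+36\pi b^3\leq Cs/b\,.
\end{align}
Inserting both estimates and \eqref{eq:Q0} into \eqref{eq:I2} gives $S(s)\leq\delta(G-s)+C/b$.\\
The window is now shortened, following the idea of reference \cite{Shamir}. The last inequality means $sS'(s)=\delta(G-s)-S(s)\geq-C/b$. Integrating from $b^4$ to $G/2$ and using \eqref{eq:Shalf} yields $S(b^4)\leq C(\ln b)/b$. At the midpoint of $[G-b^4,G]$, the concave function $E$ is at least its average. There, $E_*$ exceeds its own average by at most $Cb^8|E_*''|\leq C/b$. Since these midpoints cover all large couplings,
\begin{align}\label{eq:delta}
-5/b\leq\delta\leq C(\ln b)/b\,,
\end{align}
which proves \eqref{eq:E0Ho}.

\subsection{Harmonic Oscillator: Density}
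Concavity and \eqref{eq:delta} give, with $s=b^4\sqrt{\ln b}$,
\begin{align}\label{eq:rho2}
\|\rho\|^2\leq\frac{E(G)-E(G-s)}s\leq\frac1{2\pi b^3}+\frac{Cs}{b^9}+\frac{C\ln b}{bs}\leq\frac1{|D|}\left(1+\frac{C\sqrt{\ln b}}{b^2}\right),
\end{align}
where $|D|=\pi r_D^2=2\pi(b^3+b)$. In the region $V\geq E_*+b/2$, one has $V+U-E\geq b/4$. There, $e^{-r\sqrt{b/2}}$ is a supersolution of the eigenvalue equation. The maximum principle outside each circle therefore gives
\begin{align}\label{eq:tail}
\partial_r\ln\psi\leq-\sqrt{b/2}\,.
\end{align}
Thus, the mass $p_\text{out}$ of $\rho$ outside $D$ is at most $Cb\,\rho(r_D)$. Moreover, $\rho$ decreases across the shell $E_*+b/2\leq V\leq E_*+b$, whose area is $\pi b$. Define $\sigma=|D|\,\|\rho-\one_D/|D|\|^2$. Applying the Cauchy-Schwarz inequality on this shell yields
\begin{align}\label{eq:edge}
p_\text{out}\leq Cb\,\rho(r_D)\leq C\big(b^{-2}+b^{-1}\sqrt\sigma\big)\,.
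\end{align}
On the other hand, expanding the square gives $\sigma=|D|\|\rho\|^2-1+2p_\text{out}$. Together with \eqref{eq:rho2} and \eqref{eq:edge}, this implies
\begin{align}\label{eq:sigma}
\sigma\leq Cb^{-2}\sqrt{\ln b}\,.
\end{align}
The $L^1$ distance between $\rho$ and $\one_D/|D|$ is at most $\sqrt\sigma+p_\text{out}$. As $r_D/R\to1$, equation \eqref{eq:flat} follows.

\subsection{Harmonic Oscillator: Spectrum}
Introduce $\eta=r/r_D$ and $w(\eta)=|D|\rho(r)$. By \eqref{eq:gsr}, the numbers $2r_D^2(E_{k,\nu}-E)$ are the min-max values of
\begin{align}\label{eq:form}
\mathcal Q[f]=\int_0^\infty d\eta\,\eta w\left(f'^2+\frac{\nu^2}{\eta^2}f^2\right)\qquad\text{with}\qquad\int_0^\infty d\eta\,\eta wf^2=1\,.
\end{align}
For $w=\one_{\eta\leq1}$, this is the Neumann problem of the unit disc, with the eigenvalues $(j'_{|\nu|,k+1})^2$. Use its eigenfunctions, continued as constants beyond $\eta=1$, as trial functions. Since $w\to\one_{\eta\leq1}$ in $L^1(\eta\,d\eta)$, this proves the upper bound in \eqref{eq:Neumann}.\\
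The lower bound requires excluding deep dips of $w$. On a fixed interval $[\alpha,1]$ with $\alpha>0$, equations \eqref{eq:grad}, \eqref{eq:delta}, and \eqref{eq:sigma} allow the choice $X=C_\alpha b^{-2}\sqrt{\ln b}$ and $Y=C_\alpha b^2\ln b$. As $\sqrt{XY}=C_\alpha(\ln b)^{3/4}$, the right-hand side of \eqref{eq:I3} tends to zero. The identity $1/w-1=(w-1)^2/w-(w-1)$ then shows
\begin{align}\label{eq:inverse}
1/w\to1\qquad\text{in }L^1([\alpha,1])\,.
\end{align}
Take any sequence $G\to\infty$, and let $f$ be one of the lowest $k+1$ normalised eigenfunctions of \eqref{eq:form}. The upper bound gives $\mathcal Q[f]\leq C$. For $\alpha\leq\eta_1<\eta_2\leq1$, it follows that
\begin{align}
|f(\eta_2)-f(\eta_1)|^2\leq\frac C\alpha\int_{\eta_1}^{\eta_2}\frac{d\eta}w\,.
\end{align}
By \eqref{eq:inverse} and the normalisation, these functions are bounded and equicontinuous on $[\alpha,1]$. A subsequence thus converges uniformly on every such interval to a function $f_\infty$. Equation \eqref{eq:inverse} also gives $w^{-1/2}\to1$ in $L^2([\alpha,1])$. Hence, the bounded sequence $\sqrt wf'$ converges weakly to $f_\infty'$. Letting $\alpha\to0$ shows that the Neumann form of $f_\infty$ is at most $\liminf\mathcal Q[f]$. The same holds for linear combinations of the eigenfunctions.\\
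It remains to check that no norm is lost. Near the origin, the centrifugal term gives $\int_0^\alpha\eta wf^2\leq C\alpha^2/\nu^2$, which is where $\nu\neq0$ is needed. For $\eta\geq1$, equation \eqref{eq:tail} implies $(\eta w)'\leq-b^2\eta w$. Integration by parts yields
\begin{align}
b^2\int_1^\infty d\eta\,\eta wf^2\leq w(1)f(1)^2+2\sqrt{\mathcal Q[f]}\,.
\end{align}
By \eqref{eq:edge}, $w(1)=o(b^2)$, so the exterior norm vanishes too. The $k+1$ limit functions are therefore orthonormal on the unit disc. Applying the min-max principle to their span gives the lower bound in \eqref{eq:Neumann}.

\subsection{Box Potential}
All integrals now extend over the unit square, where $E'=1+\|\rho-1\|^2$. Since $E'$ does not increase,
\begin{align}\label{eq:boxlow}
E\geq G+G\|\rho-1\|^2\,.
\end{align}
Put $\xi=G^{-1/2}$ and $K=[\xi,1-\xi]^2$. Let $\zeta$ rise linearly from zero to one as the distance to the walls grows from $\xi/2$ to $\xi$. Inequality \eqref{eq:I1} gives
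\begin{align}\label{eq:boxgrad}
0\leq\frac12\int_K|\bm\nabla\ln\psi|^2\leq G+4\sqrt G-(1-4\xi)E\leq8\sqrt G\,.
\end{align}
Thus, $E\leq G+C\sqrt G$, which together with \eqref{eq:boxlow} proves \eqref{eq:E0Box}.\\
Set $M=\sqrt{\ln G}$. Call a horizontal segment across $K$ good if $\int dx\,(\rho-1)^2\leq M/\sqrt G$ and $\int dx\,(\partial_x\ln\rho)^2\leq M\sqrt G$. By Markov's inequality, the complement of the good segments in the box has area at most $C/M+4\xi$. As $\rho\to1$ in $L^2$, the mass of $\rho$ in this complement vanishes. On the good segments, \eqref{eq:I3} gives uniformly
\begin{align}\label{eq:good}
\int dx\,\frac{(\rho-1)^2}\rho\leq\frac{2Me^{2M}}{\sqrt G}\to0\,.
\end{align}
Let $f=\cos(p\pi\hat x)\cos(q\pi\hat y)$, where $\hat x=(x-\xi)/(1-2\xi)$ is clipped to $[0,1]$, and likewise $\hat y$. For any $\phi$ with $\int\rho(\phi^2+|\bm\nabla\phi|^2)\leq1$, the function
\begin{align}
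Z=\partial_xf\,\partial_x\phi-\frac{p^2\pi^2}{(1-2\xi)^2}f\phi
\end{align}
integrates to zero over almost every horizontal segment of $K$, and $\int\rho Z^2\leq C$. On the good segments, $\rho Z$ can thus be replaced by $(\rho-1)Z$. The Cauchy-Schwarz inequality, applied there with \eqref{eq:good} and on the complement with its vanishing mass, gives $\int\rho Z\to0$ uniformly in $\phi$. Adding the same argument for vertical segments and using \eqref{eq:gsr} shows
\begin{align}
\sum_a|\langle\psi_a,f\psi\rangle|^2\,\frac{\big[E_a-E-\pi^2(p^2+q^2)/2\big]^2}{1+E_a-E}\to0\,.
\end{align}
The norm $\|f\psi\|$ has a positive limit, and $f$ converges uniformly to $\cos(p\pi x)\cos(q\pi y)$. This proves the statement \eqref{eq:NeumannBox}.

\subsection{Frozen Density}
In the harmonic trap, the frozen potential is $r^2/2+Ge^{-r^2}/\pi$. A trial state on the annulus $\sqrt{\ln G}<r<\sqrt{\ln G}+1$ has the energy $\mathcal O(\ln G)$. In the box, the Dirichlet ground state of the corner $[0,\alpha]^2$ has at most the energy $\pi^2/\alpha^2+4\pi^4G\alpha^4$. The choice $\alpha=G^{-1/6}$ gives $\mathcal O(G^{1/3})$. These are the bounds quoted in section \ref{sec:strong}.

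\end{document}
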